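\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\cond}{\operatorname{cond}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\eps}{\epsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{A subdivision algorithm with optimal dependence on the condition number
for polynomial systems with one degree of freedom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The zeros of $n$ real polynomials in $n+1$ variables generically form a curve.
Srijuntongsiri and Vavasis proved that their Kantorovich-Test Subdivision
algorithm locates this curve using hypercubes of width $\Omega(\kappa^{-2})$,
and hence $O(\kappa^{2n+2})$ hypercubes, where $\kappa$ is the condition number.
We first show that the sharp width bound for their algorithm is
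$\Omega(\kappa^{-1})$. Our main result is a preconditioned version of the
algorithm that uses $O(\sqrt\kappa)$ boxes and exact arithmetic operations, in
every dimension and on every nondegenerate instance. For fixed $n$ the implied
constant is polynomial in the degrees. The order $\sqrt\kappa$ is optimal among
all algorithms that isolate the arcs of the curve in axis-parallel boxes.
\end{abstract}

\section{Introduction}

Let $f:[0,1]^{n+1}\to\R^n$ be a polynomial map whose Jacobian has full rank at
every zero. Finding its zero set $Z$ is the \emph{single-degree-of-freedom
polynomial system problem}. The case $n=3$ includes the intersection of two
parametric surfaces.

Srijuntongsiri and Vavasis \cite{SV} defined a condition number $\kappa$ for this
problem and proposed the Kantorovich-Test Subdivision algorithm (KTS). It splits
the domain until each piece is either free of zeros or meets only one arc of
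solutions, every point of which can be reached by Newton's method with
guaranteed quadratic convergence. Their main theorem \cite[Theorem~7.3]{SV} says
that a hypercube of radius less than $(c_0/\kappa)^2$ is never split, where
$1/c_0$ is at least exponential in the degrees. This bounds the number of
hypercubes by $O(\kappa^{2n+2})$. They ask for a tighter bound on the radius and
for a direct count of the hypercubes. They also mention preconditioning as a
possibility.

Our first contribution, in Section~\ref{sec:kts}, concerns KTS unchanged. We
replace $\kappa^{-2}$ by $\kappa^{-1}$, which is sharp. However, an example in the
same section shows that KTS can examine $\Omega(\kappa^{n/2})$ hypercubes, so no
analysis of it can give an exponent independent of $n$.

Our second and main contribution removes this dependence. In
Sections~\ref{sec:algo}--\ref{sec:impl} we add two least-squares tests to KTS.
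On each box they select good equations for the curve from a linear space of
polynomials that vanish on it. In Section~\ref{sec:analysis} we prove that the
resulting algorithm examines at most
\[
d^{O(n^2)}\sqrt{\kappa}
\]
boxes, where $d$ is the sum of the degrees in the separate variables. For
surface intersection the bound thus falls from $\kappa^8$ to $\kappa^{1/2}$.
Section~\ref{sec:lower} shows that $\Omega(\sqrt\kappa)$ axis-parallel boxes are
necessary in the worst case, whatever tests and splitting rules are used.

To our knowledge, the earlier condition-based bounds for such methods all have
an exponent that grows with the dimension. This is so for the grid methods of
\cite{CKS,BCL}, which compute homology. For the Plantinga--Vegter algorithm on a
hypersurface in $\R^N$, the number of boxes is bounded in \cite{CET,TT} in terms
of the mean of the $N$th power of a local condition number, which gives a
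quadratic worst-case bound for plane curves. Analyses in terms of other
parameters appear in \cite{BGT,XY}, and certified tracking of curves is treated
in \cite{BBL}. Symbolic algorithms \cite{BPR} find the topology of $Z$ in a number
of arithmetic operations independent of $\kappa$. They do not produce the
isolating boxes considered here, as the lower bound shows.

Several ingredients of our method have precedents. Mourrain and Pavone \cite{MP}
precondition a subdivision solver by constant matrices, and B\'ela and J\"uttler
\cite{BJ} modify the equations of a space curve by polynomial multipliers.
Separation bounds for real zeros in terms of the distance to degeneracy appear in
\cite{Raf,TT}. Lemma~\ref{lem:charts} uses a rescaling argument in the manner of
Zalcman \cite{Zal}, and Lemma~\ref{lem:sard} follows the method of Yomdin's
quantitative Sard theorem \cite{YC}.

We now state the problem precisely. Put $N=n+1$ and $U=[0,1]^N$. The map $f$ is
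given by its control points, that is, its coefficients in the tensor product
Bernstein basis of degrees $m_1,\dots,m_N\ge1$. We set $d=m_1+\dots+m_N$. A
\emph{box} is a product $X=X_1\times\dots\times X_N$ of closed intervals. We say
that $X$ is \emph{resolved} once we have an index $i$ and a system $g$ of $n$
polynomials such that, for every $t\in X_i$,
\begin{itemize}
\item a fast starting point (Section~\ref{sec:kant}) is known for the square
system $g(x)=0$, $x_i=t$;
\item the limit $\zeta(t)$ of Newton's method is a zero of $f$, and $f$ has no
other zero in $X$ with $x_i=t$.
\end{itemize}
The task is to divide $U$ into boxes that are resolved or free of zeros. KTS does
this with $g=f$. As in KTS, the arc $\zeta$ may leave $X$. The later cost of
sampling and joining the arcs is not counted. Arithmetic on real numbers is exact
and has unit cost.

\section{Kantorovich's theorem}\label{sec:kant}

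Throughout, $\norm{\cdot}$ is the infinity norm on real or complex vectors, or an
induced norm. We write $B(x,r)$ and $\bar B(x,r)$ for open and closed balls.

\begin{theorem}[Kantorovich; see \cite{DH}]\label{thm:kant}
Let $F$ be a square system, real or complex, that is differentiable on an open
convex set $D\ni x^0$. Suppose that $\norm{F'(x^0)^{-1}F(x^0)}\le\eta$, that
$\omega$ is a Lipschitz constant for $F'(x^0)^{-1}F'$ on $D$, and that
$\eta\omega\le1/4$. Put $\rho_\pm=(1\pm\sqrt{1-2\eta\omega})/\omega$. If
$\bar B(x^0,\rho_-)\subseteq D$, then Newton's method from $x^0$ converges
quadratically to a zero $x^*\in\bar B(x^0,\rho_-)$, which is the only zero in
$B(x^0,\rho_+)\cap D$.
\end{theorem}

Following \cite{SV}, we call such an $x^0$ a \emph{fast starting point}. Note that
$\rho_-\le2\eta<1/\omega\le\rho_+$. In particular, $F'(x^*)$ is invertible.

\section{The condition number}

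Let $M$ be the largest norm of a control point of $f$. The condition number of
\cite{SV} is
\[
\cond(f)=M\max_{x\in U}\min\left\{\frac1{\norm{f(x)}},\ \norm{f'(x)^\dagger}\right\}.
\]
Here $f'^{\dagger}=f'^T(f'f'^T)^{-1}$, and an undefined term is taken to be
$\infty$. The instance is \emph{nondegenerate} if $\cond(f)<\infty$, which we
assume. We put $\kappa=\max\{1,\cond(f)\}$. Nothing below is affected by scaling
$f$, so in proofs of upper bounds we take $M=1$. Then
\begin{equation}\label{eq:cond}
x\in U,\quad \norm{f(x)}<1/\kappa\quad\Longrightarrow\quad
\norm{f'(x)^\dagger}\le\kappa .
\end{equation}

The control points of $\partial f/\partial x_j$ are $m_j$ times differences of
control points of $f$ \cite{Farin}. Hence, on $U$,
\begin{equation}\label{eq:deriv}
\norm{\partial^\alpha f/\alpha!}\le 2^{|\alpha|}\prod_j\binom{m_j}{\alpha_j},
\qquad \|f^{(q)}\|\le(2d)^q .
\end{equation}
The moduli of the Bernstein polynomials of degree $m$ at $t\in\CC$ sum to
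$(|t|+|1-t|)^m$. So \eqref{eq:deriv} holds with an extra factor $(1+1/d)^d<3$ at
complex points within $1/(2d)$ of $U$.

\section{Performance of the original algorithm}\label{sec:kts}

KTS applies two tests to a hypercube $X=\bar B(x^0,r)\subseteq U$. It passes the
\emph{exclusion test} if the origin is outside the convex hull of the control
points of $f$ over $X$. It passes the \emph{Kantorovich test} if, for some $i$ and
all $t\in X_i$, the hypotheses of Theorem~\ref{thm:kant} hold for $F=(f,x_i-t)$,
with domain $D=[-\frac12,\frac32]^N$ and Lipschitz constant $\hat\omega$. Here
$\hat\omega$ is $N^2$ times the largest norm of a control point over $D$ of a second
partial derivative of $F'(x^0)^{-1}F$. If also $\rho_+>r$ for all $t\in X_i$, then
$X$ lies in its ``explored region'' in the sense of \cite{SV}, and it is resolved.

\begin{theorem}\label{thm:width}
If $r\le 1/(400N^2d^22^d\kappa)$, then $X$ passes the exclusion test, or it passes
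the Kantorovich test with $\rho_+>r$.
\end{theorem}

\begin{proof}
Suppose that $X$ fails the exclusion test. Let $\ell$ be the affine Taylor
polynomial of $f$ at $x^0$. The control points of a monomial over $[-1,1]^N$ lie in
$[-1,1]$. So by \eqref{eq:deriv} the control points of $f-\ell$ over $X$, and hence
its values on $X$, have norm at most $(1+2r)^d-1-2dr\le4d^2r^2$. The control points
of $\ell$ lie in the convex set $\ell(X)$. Therefore some $\xi\in X$ satisfies
\[
\norm{\ell(\xi)}\le4d^2r^2,\qquad \norm{f(\xi)}\le8d^2r^2<1/\kappa .
\]
By \eqref{eq:cond}, $\norm{f'(\xi)^\dagger}\le\kappa$. Choose a null vector $v$ of
$f'(\xi)$ and an index $i$ with $v_i=\norm v=1$. Let $F=(f,x_i-t)$ with $t\in X_i$.
Then
\[
F'(\xi)^{-1}(w,s)=(I-ve_i^T)f'(\xi)^\dagger w+sv
\]
has norm at most $2\kappa\norm w+|s|$. Thus
$\norm{F'(\xi)^{-1}(F'(x^0)-F'(\xi))}\le8\kappa d^2r\le1/2$, and
\[
\norm{F'(x^0)^{-1}(w,s)}\le4\kappa\norm w+2|s| .
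\]
Since $F(x^0)=F'(x^0)(x^0-\xi)+(\ell(\xi),\xi_i-t)$, we get
$\eta\le r+16\kappa d^2r^2+4r\le6r$.

By de Casteljau's algorithm, passing from $U$ to $D$ multiplies the largest norm of
a control point by at most $2^d$. Hence
$\hat\omega\le N^2\cdot4\kappa\cdot4d^22^d$. It follows that
$\eta\hat\omega\le96/400<1/4$, that $\rho_-\le12r<1/2$, and that
$\rho_+\ge1/\hat\omega>r$.
\end{proof}

The exponent of $\kappa$ is sharp. Let $s=x_1-\frac12$ and
$f=(s^3+\eps s,\,x_2-\frac12,\dots,x_n-\frac12)$, so that $\cond(f)$ has order
$1/\eps$. A hypercube centered at $(\frac12,\dots,\frac12)$ contains a zero. Only
$i=N$ gives an invertible Jacobian there, and then $\eta=r$ at the ends of $X_N$
while $\hat\omega\ge6/\eps$. Both tests therefore fail when $r>\eps/24$.

The number of hypercubes can be large for another reason, a form of the cluster
effect \cite{DuK}. Let $f=((x_1-\frac13)^2+\eps,0,\dots,0)$ with $m_1=2$ and
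$0<\eps\le2/9$, so that $\cond(f)\le1/\eps$. There are no zeros, so the Kantorovich
test always fails. On a dyadic hypercube of width $h$ that meets $x_1=\frac13$, the
first component has positive control points and also the control point
$\eps-2h^2/9$. All $h^{-n}$ such hypercubes are split as long as $h^2\ge9\eps/2$.
So KTS examines at least $(18\eps)^{-n/2}$ hypercubes.

\section{The preconditioned subdivision algorithm}\label{sec:algo}

We use the constants
\[
\delta=d^n,\qquad K=2^{N+5}\delta^2,\qquad L=2^{N+7}K,\qquad R=4L^3,\qquad A=L^4 .
\]
Each of them is $d^{O(n)}$. Note that $K\ge128\delta^2$ and $L\ge2^{16}\delta^2$.

Let $J=\det(f'f'^T)$, and let $\Gamma\subseteq\CC^N$ be the Zariski closure of
$\{f=0,\ J\ne0\}$. It is a union of one-dimensional components of the complex zero
set of $f$, and it is invariant under conjugation. By B\'ezout's inequality its
degree is at most $\delta$. Nondegeneracy gives $\Gamma\cap U=Z$. The space from
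which we select equations is
\[
W=\{p\in\R[x]:\ \deg p\le\delta,\ p=0\text{ on }\Gamma\}.
\]

A box $X$ with center $x^0$ and half-widths $r_j$ has \emph{local coordinates}
$u_j=(x_j-x^0_j)/r_j$. Put $\Delta(s)=\{u\in\CC^N:\norm u\le s\}$. For a polydisc
$P=\{|u_j|\le s_j\text{ for all }j\}$ and a polynomial $p=\sum p_\alpha u^\alpha$,
define the Euclidean norm
\[
[p]_P=2^N\Bigl(\sum_\alpha|p_\alpha|^2\prod_j(2s_j)^{2\alpha_j}\Bigr)^{1/2}.
\]
Summing a geometric series and applying Parseval's identity give, respectively,
\begin{equation}\label{eq:norms}
\sup_P|p|\le[p]_P,\qquad [p]_P\le2^N\sup_{2P}|p| .
\end{equation}
The two new tests ask whether $W$ nearly contains the constant $1$, or nearly
contains $n$ of the coordinate functions.
\begin{itemize}
\item $X$ passes \emph{test E} if some $p\in W$ has $[p-1]_{\Delta(1)}<1$.
\item $X$ passes \emph{test N} if there are an index $i$ and polynomials
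$g_j\in W$, for $j\ne i$, with $[g_j-u_j]_{P_i}\le L/10$. Here
$P_i=\{|u_i|\le2K,\ |u_j|\le L\text{ for }j\ne i\}$.
\end{itemize}

The boundary of $U$ needs care, because $\cond(f)$ does not see zeros outside $U$.
For example, $x_1(x_1+\eps)$ has two branches at distance $\eps$, yet its condition
number has order only $1/\eps$. We therefore make the boxes thinner near the
boundary. For $k\ge0$ put $h=2^{-k}$ and
\[
\nu_k(x)=\min\bigl\{h,\ \max\{h^2,\ \dist(x,\{0,1\})/A\}\bigr\},\qquad x\in\R .
\]
Let $\mathcal P_k$ be the set of maximal dyadic intervals $I\subseteq[0,1]$ with
$|I|\le\min_I\nu_k$. These intervals tile $[0,1]$, and their lengths lie between
$h^2$ and $h$. A \emph{box of level $k$} is a product of $N$ members of
$\mathcal P_k$. Since $\nu_k/4\le\nu_{k+1}\le\nu_k$, it is a union of at most $4^N$
boxes of level $k+1$. Let $\hat X$ be the dyadic hypercube of width $h$ that
contains it. Away from the boundary of $U$ we have $\hat X=X$.

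\medskip\noindent\textbf{Algorithm PKTS}:
\begin{itemize}
\item Compute a basis of $W$. Start a queue with $U$, the box of level $0$.
\item While the queue is not empty, remove a box $X$, of level $k$ say.
\begin{enumerate}
\item If $\hat X$ passes the exclusion test, or $X$ passes test E, discard $X$.
\item Otherwise, if $\hat X$ passes the Kantorovich test with $\rho_+>h/2$, output
$(X,i,f)$.
\item Otherwise, if $X$ passes test N, output $(X,i,g)$.
\item Otherwise, add the boxes of level $k+1$ contained in $X$ to the queue.
\end{enumerate}
\end{itemize}

Multiplying $f$ by an invertible constant matrix changes neither $W$ nor the
original tests. So PKTS is affinely invariant, and in our bounds $\cond(f)$ may be
replaced by its infimum over all such multiples of $f$.

\section{Implementation details}\label{sec:impl}

\subsection{Computation of $W$ and of the tests}\label{sec:cost}

Introduce a new variable $y$. The Jacobian of $f_1,\dots,f_n,1-yJ$ has full rank at
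every common complex zero of these polynomials, so they generate a radical ideal.
Hence a real polynomial $p(x)$ vanishes on $\Gamma$ exactly when
\begin{equation}\label{eq:member}
p=a_1f_1+\dots+a_nf_n+a_0(1-yJ)
\end{equation}
for some $a_j\in\R[x,y]$. Hermann's bound, in the form proved in \cite{Asch}, says
that if a polynomial in $q$ variables over a field belongs to an ideal, and it and
the generators have degree at most $e$, then multipliers of degree at most
$(2e)^{2^q}$ suffice. We take $q=N+1$ and $e=\max\{\delta,2nd\}$. Then
\eqref{eq:member} is a homogeneous linear system in the coefficients of $p$ and the
$a_j$, and Gaussian elimination gives a basis of $W$.

Tests E and N require an affine change of variables and at most $N^2$ linear
least-squares problems. The original exclusion test is a linear program in
dimension $n$, which for fixed $n$ is solvable in linear time \cite{Meg}. The
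original Kantorovich test is implemented in \cite[Section~6]{SV}. Thus, for fixed
$n$, the computation of $W$ and the processing of one box each take $d^{O(1)}$
operations.

\subsection{The graded partition}

Let $I^*$ be the interval with the same midpoint as $I$ and length $A|I|$. The real
part of a point of $\Delta(A)$ lies in $X_1^*\times\dots\times X_N^*$.

\begin{lemma}\label{lem:grid}
\emph{(a)} If $I\in\mathcal P_k$, every point of $I^*$ is within $Ah^2$ of $[0,1]$.
\emph{(b)} A real number lies in $I^*$ for at most $4A$ members $I$ of
$\mathcal P_k$.
\emph{(c)} At most $5Ak$ members of $\mathcal P_k$ are shorter than $h$.
\end{lemma}

\begin{proof}
Either $|I|\le h^2$, or $A|I|$ is at most the distance from the midpoint of $I$ to
$\{0,1\}$. This gives (a). For the rest we may assume $k\ge1$. By maximality, the
dyadic parent of $I$ contains a point $y$ with $\nu_k(y)<2|I|$.

Since $\nu_k$ is $(1/A)$-Lipschitz, every $x\in I^*$ has
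$|I|/2\le\nu_k(x)\le3|I|$. For a given $x$ this leaves at most three values of
$|I|$, and at most $A+1$ intervals for each value. This gives (b).

If $|I|<h$, then $\nu_k(y)<h$, so $\dist(y,\{0,1\})<2A|I|$. This allows at most
$4A+4$ intervals of each of the $k$ possible lengths, which gives (c).
\end{proof}

\section{Time complexity analysis}\label{sec:analysis}

We first show that the new tests succeed whenever $\Gamma$ is simple near the box,
however small $f'$ may be there. We then count the boxes near which $\Gamma$ is not
simple. The letter $C$ denotes a quantity bounded by $d^{O(n^2)}$, with an absolute
implied constant, which may change from one occurrence to the next. Recall that
$N\le d$. Lemmas~\ref{lem:proj}--\ref{lem:charts} are stated in the local
coordinates of a box $X$. If $\Gamma$ is empty, then $1\in W$ and PKTS stops at
once, so we assume that it is not.

We need two elementary facts.
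\begin{itemize}
\item[(F1)] Let $\psi$ be holomorphic on $|t|<s$, with
$|\psi'-\psi'(0)|\le|\psi'(0)|/2$. Then $|\psi(t)-\psi(t')|\ge|\psi'(0)||t-t'|/2$,
and the image of $\psi$ contains the open disc of radius $|\psi'(0)|s/2$ about
$\psi(0)$.
\item[(F2)] Let $q$ be a univariate polynomial of degree at most $\delta$, with
$q(0)=1$ and no root of modulus less than $s$, where $s\ge\delta$. Then
$|q(1)-1|\le(1+1/s)^\delta-1\le2\delta/s$.
\end{itemize}
The first follows by integration and Rouch\'e's theorem, and the second by
factoring $q$.

To show that a test is passed, it is enough to find suitable complex polynomials of
degree at most $\delta$ that vanish on $\Gamma$. Indeed, taking real parts of the
coefficients gives elements of $W$ and does not increase the norms in the tests.

\begin{lemma}\label{lem:proj}
For every $c\in\CC^N$ there is a linear map $\pi:\CC^N\to\CC^2$ with
$\norm\pi\le1$ such that $\norm{\pi(z-c)}\ge\norm{z-c}/(6\delta)$ for all
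$z\in\Gamma$.
\end{lemma}

\begin{proof}
Translate so that $c=0$. The directions of the nonzero points of $\Gamma$ lie on a
projective curve $\mathcal C\subseteq\mathbb P^{N-1}$ of degree at most $\delta$.
(A line through $0$ gives a single point, which we place on a projective line.)
The Chow form of $\mathcal C$ \cite[Chapter~3]{GKZ} is a nonzero homogeneous
polynomial $\Phi(\pi)$ of degree at most $2\delta$ that vanishes exactly when
$\ker\pi$ meets $\mathcal C$. Let $\pi$ maximize $|\Phi|$ subject to
$\norm\pi\le1$, and normalize so that $\Phi(\pi)=1$.

If $\norm\sigma\le1$ and $|s|\le1/(2\delta)$, then
$|\Phi(\pi+s\sigma)|\le(1+|s|)^{2\delta}<3$. By Schwarz's lemma, every zero of this
function of $s$ has $|s|\ge1/(6\delta)$. For a nonzero $z\in\Gamma$, there is a
perturbation of $\pi$ of norm $\norm{\pi z}/\norm z$ that puts $z$ in the kernel and
so makes $\Phi$ vanish. The claim follows.
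\end{proof}

A linear map to $\CC^2$ that satisfies a lower bound of this kind is proper on
$\Gamma$. The image of $\Gamma$ is then a plane algebraic curve of degree at most
$\delta$.

\begin{lemma}\label{lem:excl}
If $\Gamma\cap\Delta(K)=\emptyset$, then $X$ passes test E.
\end{lemma}

\begin{proof}
Take $\pi$ from Lemma~\ref{lem:proj} with $c=0$. The curve $\pi(\Gamma)$ has no
point of norm at most $K/(6\delta)$. Let $Q$ be its defining polynomial, with
$Q(0)=1$. For $\norm w\le2$, (F2) applied to $\lambda\mapsto Q(\lambda w)$ gives
$|Q(w)-1|\le24\delta^2/K$. By \eqref{eq:norms},
$[Q\circ\pi-1]_{\Delta(1)}\le3/4$.
\end{proof}

\begin{lemma}\label{lem:sound}
A box that passes test E contains no zero of $f$. A box that fails test E and passes
test N is resolved.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:norms} and $Z\subseteq\Gamma$.

For the second, fix $u_i=t\in\CC$ with $|t|<2K$, and put $y=(u_j/L)_{j\ne i}$. Then
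$g/L=y+e(y)$, where $\norm{e(y)}\le1/10$ for $\norm y\le1$. Cauchy's estimates give
$\norm{e'(0)}\le1/10$, and $\norm{e''(y)}\le16/10$ for $\norm y<1/2$. So
Theorem~\ref{thm:kant} applies at $y=0$ with $D=B(0,1/2)$, $\eta=1/9$ and
$\omega=16/9$. Here $\rho_-\le2/9$ and $\rho_+>1/2$. Thus $y=0$ is a fast starting
point, and $g$ has exactly one zero $\zeta(t)$ with $u_i=t$ and $\norm y<1/2$. This
zero is nonsingular, so $\zeta$ is holomorphic. It is real when $t$ is real.

Since $g$ vanishes on $\Gamma$, every point of $\Gamma$ of norm less than $2K$ lies
on $\zeta$. This includes $Z\cap X$. By Lemma~\ref{lem:excl}, $\Gamma$ has a point in
$\Delta(K)$, and this point is not isolated in $\Gamma$. Hence $f\circ\zeta$ has a
nonisolated zero, and so it vanishes identically.
\end{proof}

A \emph{chart} of radius $s$ and index $i$ at $z\in\Gamma$ is a holomorphic map
$\phi:\{|t|<s\}\to\Gamma$ with
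\[
\phi(0)=z,\qquad \phi_i(t)=z_i+t,\qquad \norm{\phi'(0)}=1,\qquad \norm{\phi'}\le2 .
\]
By Schwarz's lemma, a chart satisfies
\begin{equation}\label{eq:flat}
\norm{\phi'(t)-\phi'(0)}\le3|t|/s .
\end{equation}

\begin{lemma}\label{lem:incl}
Let $z\in\Gamma\cap\Delta(K)$. If $\Gamma\cap B(z,R)$ lies in the image of a chart
$\phi$ of radius $R$ at $z$, then $X$ passes test N.
\end{lemma}

\begin{proof}
Let $i$ be the index of $\phi$, and let $v=\phi'(0)$. Until the last paragraph we
translate so that $z=0$. Take $\pi=(a,b_0)$ from Lemma~\ref{lem:proj} with $c=0$.
Letting $t\to0$ along $\phi$ gives $\norm{\pi v}\ge1/(6\delta)$. Order the two
components so that $|a(v)|=\norm{\pi v}$, and define the linear forms
\[
b=b_0-\frac{b_0(v)}{a(v)}\,a,\qquad \lambda_j(u)=u_j-v_ju_i,\qquad
b_j=b+\frac{\lambda_j}{48\delta}\quad(1\le j\le N,\ j\ne i).
\]
On $\Gamma$ we have $\norm{(a,b)u}\ge\norm u/(12\delta)$, and
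$\norm{\lambda_j}\le2$. So if $\beta$ is $b$ or one of these $b_j$, then
\[
\beta(v)=0,\qquad \norm\beta\le3,\qquad
\norm{(a,\beta)u}\ge\norm u/(24\delta)\quad\text{for }u\in\Gamma .
\]

We claim that some polynomial $G_\beta$ of degree at most $\delta$ vanishes on
$\Gamma$ and satisfies $|G_\beta-\beta|\le\delta$ for $\norm u\le3L$. Put
$t_0=R/(48\delta)$ and $S=t_0/(24\delta)$, so that $S>200L^2$. By \eqref{eq:flat}
and (F1), $a\circ\phi$ is injective on $|t|<t_0$, it satisfies
$|a(\phi(t))|\ge|t|/(12\delta)$ there, and its image contains the disc $|s|<S$.
Define $\chi$ on this disc by $\chi(a(\phi(t)))=\beta(\phi(t))$. Since
$\norm{\phi(t)-tv}\le3|t|^2/(2R)$, we have
\[
|\chi(s)|\le\frac9{2R}(12\delta|s|)^2\le|s|^2/S .
\]
A point of the plane curve $(a,\beta)(\Gamma)$ of norm less than $S$ comes from a
point of $\Gamma$ of norm less than $t_0$, and hence from some $\phi(t)$ with
$|t|<t_0$. So in the bidisc of radius $S$ this plane curve is exactly the graph
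$w=\chi(s)$.

Let $Q(s,w)$ be its squarefree defining polynomial. Suppose that $0$ were a multiple
root of $Q(0,\cdot)$. Then $\chi(s)$ would be a multiple root of $Q(s,\cdot)$ for
all small $s$, because it is the only root near $0$. The gradient of $Q$ would
vanish along the graph, which is impossible for a squarefree polynomial. Since
$\chi'(0)=0$, we may therefore scale $Q$ so that its linear part is $w$.

Let $T=9L$, $|s|\le T$ and $|w|=T$. For $0<|\lambda|<S/T$ we have
$|\chi(\lambda s)|<|\lambda w|$. So (F2) applies to
$\lambda\mapsto Q(\lambda s,\lambda w)/(\lambda w)$ and gives
\[
|Q(s,w)-w|\le2\delta T^2/S\le\delta .
\]
By the maximum principle this also holds for $|w|\le T$. Thus
$G_\beta=Q\circ(a,\beta)$ proves the claim.

Now $g_j=48\delta(G_{b_j}-G_b)$ vanishes on $\Gamma$. Undoing the translation, we see
that it differs from $(u_j-z_j)-v_j(u_i-z_i)$ by at most $96\delta^2\le K$ on
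$\bar B(z,3L)$, which contains $2P_i$. Hence $|g_j-u_j|\le7K$ on $2P_i$. By
\eqref{eq:norms}, $[g_j-u_j]_{P_i}\le7\cdot2^NK\le L/10$.
\end{proof}

Next we show that large charts exist away from a finite set. The \emph{shape} of a
box is its vector of half-widths.

\begin{lemma}\label{lem:charts}
For each shape there is a set $\Sigma\subset\Gamma$ of at most $C$ points such that
every $z\in\Gamma$ with $\dist(z,\Sigma)\ge4s>0$ has a chart of radius $s$.
\end{lemma}

\begin{proof}
Let $\tau$ be the vector of signed maximal minors of the Jacobian of $f$ in local
coordinates. Where $J\ne0$, it spans the tangent line of $\Gamma$. Let
$\Lambda\subset\CC$ be a fixed finite set, specified below. Let $\Sigma$ consist of
the zeros on $\Gamma$ of $J$ and of the polynomials $\tau_j-\lambda\tau_i$, for
$i\ne j$ and $\lambda\in\Lambda$. Each polynomial is used only on those components of
$\Gamma$ on which it is not identically zero. B\'ezout's inequality gives
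$|\Sigma|\le(2+N^2|\Lambda|)nd\delta$.

For $z\in\Gamma\setminus\Sigma$ and $\tau_i(z)\ne0$, let $\phi_{z,i}$ be the local
parametrization of $\Gamma$ by $t=u_i-z_i$. Put
\[
\mu(z)=\max\{\|\phi_{z,l}''(0)\|:\ \|\phi_{z,l}'(0)\|\le2\}.
\]
This function is bounded on compact subsets of $\Gamma\setminus\Sigma$. Call $i$
\emph{dominant} at $z$ if $\|\phi'_{z,i}(0)\|=1$. For a dominant $i$ and any $l$ in
the maximum, $\phi_{z,l}=\phi_{z,i}\circ\sigma$ with $|\sigma'(0)|\le2$ and
$|\sigma''(0)|\le8\|\phi_{z,i}''(0)\|$. The chain rule gives
\begin{equation}\label{eq:dom}
\|\phi_{z,i}''(0)\|\ge\mu(z)/12 .
\end{equation}

We use the following continuation principle. If $i$ is dominant at $z$, the ball
$\bar B(z,2s)$ misses $\Sigma$, and $\mu\le1/s$ on $\Gamma\cap\bar B(z,2s)$, then
$\phi=\phi_{z,i}$ extends to a chart of radius $s$. Indeed, suppose that it is a
chart of radius $s'<s$. It stays in the ball, so $\norm{\phi''}\le1/s$ and
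$\norm{\phi'}\le1+s'/s<2$. Thus $\phi$ and $\phi'$ extend continuously to the closed
disc. The implicit function theorem then extends $\phi$ to a chart of larger radius.

It now suffices to prove that $\mu(z)\le2/\dist(z,\Sigma)$ for all
$z\in\Gamma\setminus\Sigma$, because then $\dist(z,\Sigma)\ge4s$ implies
$\mu\le1/s$ on $\Gamma\cap\bar B(z,2s)$. Suppose that the inequality fails at $z$.
Start with $w=z$. As long as it is possible, replace $w$ by a point of
$\Gamma\cap\bar B(w,1/\mu(w))$ at which $\mu$ exceeds $2\mu(w)$. All these balls lie
in $\bar B(z,2/\mu(z))$, which misses $\Sigma$. So the process stops, at a point $w$
where the continuation principle applies with $s=1/(2\mu(w))$. Let $\phi$ be the
resulting chart and $i$ its index.

By \eqref{eq:dom}, for some $j\ne i$ the function $G(\xi)=\phi_j'(s\xi)$ on the unit
disc satisfies $|G'(0)|\ge1/24$. Also $|G|\le2$ and $|G(0)|\le1$. By Cauchy's
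estimate and (F1), the image of $G$ contains the open disc of radius $c$ about
$G(0)$, for an absolute constant $c>0$. Choose $\Lambda$ to meet every open disc of
radius $c$ centered in the closed unit disc. Then the nonconstant function
$\phi_j'=(\tau_j/\tau_i)\circ\phi$ takes a value in $\Lambda$. So the chart passes
through a point of $\Sigma$, a contradiction.
\end{proof}

The last lemma is where the condition number enters. For $\gamma>0$, let
$B_i(\gamma)$ be the set of coordinates $x_i$ of those points $x\in U$ for which
there is a real vector $a$ with
\[
\norm a_2=1,\qquad a_i=0,\qquad \norm{f(x)}\le\gamma,\qquad
\norm{f'(x)a}\le\gamma .
\]
These are the values of $x_i$ at which the slice of $f$ is nearly degenerate. We use
two known bounds for a real algebraic set in $[-1,1]^q$ defined by one polynomial of
degree at most $e$, where $e\ge2$. It has at most $e^{O(q)}$ connected components
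\cite{Mil}. Any two points of a component are joined within it by a path of length
at most $e^{O(q)}$ \cite{DK}.

\begin{lemma}\label{lem:sard}
$B_i(\gamma)$ is covered by at most $C$ intervals of length at most $C\kappa\gamma$.
\end{lemma}

\begin{proof}
We may assume $\kappa\gamma\le1/(2N)$, since otherwise $[0,1]$ is such a cover. Let
$x$ and $a$ be as in the definition. By \eqref{eq:cond},
$\norm{f'(x)^\dagger}\le\kappa$. If $v$ is a null vector of $f'(x)$ with
$\norm v_2=1$, every $b\in\R^N$ satisfies
\begin{equation}\label{eq:split}
b=f'(x)^\dagger f'(x)b+(v^Tb)v .
\end{equation}
For $b=a$ the first term has norm at most $\kappa\gamma$, so $|v^Ta|\ge1/2$. The
$i$th coordinate of \eqref{eq:split} then gives $|v_i|\le2\kappa\gamma$.

Consider the real algebraic set $Y$ given by
\begin{gather*}
f(x)=\gamma p,\qquad f'(x)a=\gamma q,\qquad a^Ta=1,\qquad a_i=0,\\
x_j(1-x_j)=s_j^2,\qquad p_j^2+\tilde p_j^2=1,\qquad q_j^2+\tilde q_j^2=1
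\quad\text{for all }j.
\end{gather*}
There are at most $7N$ variables, all confined to $[-1,1]$, and the sum of the
squares of the equations has degree at most $2d$. The image of $Y$ under $x_i$ is
$B_i(\gamma)$. Along a path in $Y$ of unit speed we have $f'(x)\dot x=\gamma\dot p$
almost everywhere. So \eqref{eq:split} with $b=\dot x$ gives
$|\dot x_i|\le3\kappa\gamma$. The two quoted bounds finish the proof.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $f$ be nondegenerate. Then PKTS divides $U$ into boxes that are resolved or free
of zeros. It examines at most $d^{O(n^2)}\sqrt\kappa$ boxes, where the implied
constant is absolute. For fixed $n$ it performs at most $d^{O(1)}\sqrt\kappa$
operations.
\end{theorem}

\begin{proof}
Steps 1--3 are correct by Section~\ref{sec:kts} and Lemma~\ref{lem:sound}. Call a
box \emph{bad} if it fails both test E and test N. Only bad boxes reach step~4. We
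claim that the number of bad boxes of level $k$ is at most
\begin{equation}\label{eq:level}
C\left((k+1)^N+\min\{2^k,\ 2^{-k}\kappa\}\right).
\end{equation}
If $2^k<Ad$, then by Lemma~\ref{lem:grid}(c) there are at most $(Ad+5Ak)^N$ boxes of
level $k$ in all, and the claim holds. So assume that $h=2^{-k}\le1/(Ad)$.

There are at most $(k+1)^N$ shapes at level $k$. For each shape, a point of $\Sigma$
lies in $\Delta(5A)$ for at most $(5A+1)^N$ boxes of that shape. The first term of
\eqref{eq:level} accounts for all these boxes.

Let $X$ be any other bad box. By Lemma~\ref{lem:charts}, every point of
$\Gamma\cap\Delta(2R)$ has a chart of radius $A$. By Lemma~\ref{lem:excl} there is a
point $z\in\Gamma\cap\Delta(K)$. Let $\phi$ be its chart, of index $i$. By
Lemma~\ref{lem:incl}, some $\tilde z\in\Gamma\cap B(z,R)$ is not of the form
$\phi(t)$ with $|t|<R$. It is then not in the image of $\phi$ at all, because
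$\tilde z=\phi(t)$ forces $t=\tilde z_i-z_i$. Let $\tilde\phi$ be its chart, of
index $l$. Put $v=\phi'(0)$ and $\tilde v=\tilde\phi'(0)$. On $|t|<20R$ both charts
take values in $\Delta(A)$, and by \eqref{eq:flat} their derivatives stay within
$1/4$ of $v$ and $\tilde v$.

\medskip\noindent\textbf{Case 1:} some index $j$ has $|v_j|\ge1/2$ and
$|\tilde v_j|\ge1/2$.

By (F1), both charts can be reparametrized by $u_j$ on the disc $|u_j|<3R$. The two
resulting maps are different, since only the second passes through $\tilde z$. Being
holomorphic, they differ at some real $u_j\in(-1,1)$. We obtain two distinct zeros
of $f$ in $\Delta(A)$ with the same real coordinate $x_j\in X_j$. If one of them is
not real, replace the other by its conjugate. In the original coordinates the two
zeros now have the form $x\pm\lambda a$, where $x$ and $a$ are real, $\norm a_2=1$,
$a_j=0$, and $\lambda\ne0$ is real or purely imaginary. Moreover
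$\norm{\lambda a}\le Ah$.

The polydisc $\Delta(A)$ lies within $1/(2d)$ of $U$, so the bounds following
\eqref{eq:deriv} hold there. Adding and subtracting the Taylor expansions of
$f(x\pm\lambda a)=0$ gives
\[
\norm{f(x)}\le C\norm{\lambda a}^2,\qquad
\norm{f'(x)\lambda a}\le C\norm{\lambda a}^3 .
\]
So $\norm{f(x)}$ and $\norm{f'(x)a}$ are both at most $Ch^2$. By
Lemma~\ref{lem:grid}(a), we can move $x$ into $U$ by a distance of at most $Ah^2$
without changing $x_j$. Both bounds persist with a larger $C$. Therefore $X_j$ meets
$B_j(Ch^2)$. By Lemmas~\ref{lem:sard} and~\ref{lem:grid}(c), the number of members
of $\mathcal P_k$ that meet this set is at most
\begin{equation}\label{eq:sides}
5Ak+\min\{1/h,\ C(1+\kappa h)\}.
\end{equation}

\medskip\noindent\textbf{Case 2:} there is no such index.

Then $|v_l|<1/2$, $|\tilde v_i|<1/2$ and $i\ne l$. The map
\[
(t,\tilde t)\mapsto\bigl(\tilde\phi_i(\tilde t)-z_i,\ \phi_l(t)-\tilde z_l\bigr)
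\]
is $3/4$-Lipschitz on the closed bidisc of radius $4R$, and it moves the origin by
less than $R$. So it has a fixed point in this bidisc. At that point the projections
of the two charts to the $(x_i,x_l)$-plane meet, with the independent tangent vectors
$(1,\phi_l')$ and $(\tilde\phi_i',1)$ in local coordinates. The meeting point is
therefore singular on the reduced plane curve formed by the one-dimensional
components of the closure of the projection of $\Gamma$. This curve does not depend
on $X$, and it has at most $\delta^2$ singular points. The real part of the
$x_i$-coordinate of the meeting point lies in $X_i^*$. Put $j=i$. By
Lemma~\ref{lem:grid}(b), at most $C$ pairs $(j,X_j)$ arise in this case.

\medskip
In both cases $\Delta(A)$ contains a point of the chart $\phi$ whose coordinate
$x_j$ is the midpoint of $X_j$. This point lies on a component of $\Gamma$ on which
$x_j$ is not constant. For a given pair $(j,X_j)$ there are at most $\delta$ such
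points. By Lemma~\ref{lem:grid}(b), each lies in $\Delta(A)$ for at most $(4A)^N$
boxes of level $k$. So each pair accounts for at most $C$ boxes, and
\eqref{eq:level} follows from \eqref{eq:sides}.

By Theorem~\ref{thm:width}, applied to $\hat X$, no box of level
$k\ge k^*=\lceil\log_2(200N^2d^22^d\kappa)\rceil$ reaches step~4. The number of
boxes examined is therefore at most
\[
1+4^NC\sum_{k<k^*}\left((k+1)^N+\min\{2^k,2^{-k}\kappa\}\right)
\le C\left((k^*)^{N+1}+\sqrt\kappa\right)\le C\sqrt\kappa .
\]
The last step uses $k^*=O(d+\log\kappa)$ and
$(\log\kappa)^{N+1}\le d^{O(n)}\sqrt\kappa$. The operation count follows from
Section~\ref{sec:cost}.
\end{proof}

\section{A matching lower bound}\label{sec:lower}

If a box $X$ is resolved or free of zeros, then some coordinate is injective on
$Z\cap X$. This property alone forces the order $\sqrt\kappa$.

\begin{theorem}
Let $n\ge1$, $m_1,m_2\ge2$ and $\kappa_0\ge8$. There is an instance with
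$\cond(f)\le\kappa_0$ and the following property. If $Z$ is covered by boxes $X$,
and for each of them some coordinate is injective on $Z\cap X$, then there are at
least $\sqrt{\kappa_0/32}$ boxes.
\end{theorem}

\begin{proof}
Put $\eps=\sqrt{2/\kappa_0}\le1/2$, $s=x_1-x_2$, and
\[
f=(s^2-\eps^2,\ x_3-\tfrac12,\ \dots,\ x_N-\tfrac12).
\]
The control points of $s^2$ in bidegree $(2,2)$ lie in $[-\frac12,1]$, and degree
elevation takes convex combinations. So $M\le1$. If $\norm{f(x)}<\eps^2/2$, then
$|s|>\eps/2$ and $\norm{f'(x)^\dagger}\le\max\{1,1/(4|s|)\}\le1/\eps$. Hence
$\cond(f)\le2/\eps^2=\kappa_0$.

The coordinates $x_3,\dots,x_N$ are constant on $Z$, and we omit them. Suppose that a
box contains the zeros $(a+\eps,a)$ and $(a+3\eps,a+2\eps)$. Then it also contains
the zero $(a+\eps,a+2\eps)$, which shares $x_1$ with the first and $x_2$ with the
second. No coordinate is injective on these three points. So each box of the cover
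meets the segment $Z\cap\{s=\eps\}$ in a piece along which $x_2$ varies by less than
$2\eps$. Along the whole segment $x_2$ varies by $1-\eps\ge1/2$. Thus at least
$1/(4\eps)=\sqrt{\kappa_0/32}$ boxes are needed.
\end{proof}

\section{Conclusion and future directions}

For fixed dimension and fixed degrees, at least two of which exceed one, the
worst-case cost of isolating the solution curve in axis-parallel boxes is
$\Theta(\sqrt\kappa)$. This holds both for the number of boxes and for the number of
arithmetic operations. Some questions remain.

\begin{itemize}
\item \textbf{A smaller preconditioner.} Our constants are far too large for
practical use, and we have not implemented PKTS. We do not know the optimal
dependence on $d$, or whether a much smaller space than $W$ gives the same order.

\item \textbf{Rounding errors.} The computation of $W$ makes exact rank decisions. A
floating point version would need a stable substitute for it.

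\item \textbf{Degenerate input.} Unlike KTS, PKTS may halt on a degenerate instance
and miss singular zeros, because $\Gamma$ omits the components on which $J$ vanishes.
Nondegeneracy can be decided beforehand in $d^{O(n)}$ operations \cite{BPR}, but a
numerical certificate would be preferable.

\item \textbf{Other cells and more degrees of freedom.} The lower bound does not
apply to tilted or curved cells. The upper bound uses the finiteness of $\Sigma$,
which is special to curves.
\end{itemize}

\end{document}
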